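\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\om}{\omega}
\newcommand{\mx}{\operatorname{max}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Non-uniqueness for inverse mean curvature flow]{Non-uniqueness for the inverse mean curvature evolution of entire graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider {\em inverse mean curvature flow} of strictly mean convex entire graphs over $\R^n$ which are not convex. Our main result is that the Cauchy problem is {\em not well posed} in any dimension $n\geq 2$: there is a smooth graph, with gradient as small as we please, from which two different smooth complete solutions of bounded curvature emanate. For $n=2$ this graph lies between two round cones and its mean curvature is comparable to $(1+|x|)^{-1}$. We also construct a smooth strictly mean convex graph inside a round cone which admits {\em no solution}, and one whose flow degenerates {\em before it becomes flat}. All three examples come from a nonlinear effect: minimal graphs of linear growth exist over spiral sectors which are too narrow to carry a harmonic function of the same kind.
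\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F_t:M^n\to\R^{n+1}$ be immersions with mean curvature $H>0$ and outer unit normal $\nu$. The hypersurfaces $M_t=F_t(M^n)$ evolve by {\em inverse mean curvature flow} when
\be\label{eqn-imcf}
\frac{\partial}{\partial t}F=\frac{\nu}{H}.
\ee

Closed star-shaped hypersurfaces with $H>0$ flow for all time and become round, by work of Gerhardt \cite{Ge} and Urbas \cite{Ur}. Other closed hypersurfaces may become singular, and Huisken and Ilmanen \cite{HI1} continued them by weak solutions which are allowed to jump. In \cite{HI2} they showed that a lower bound on $H$ is what keeps the flow smooth. As long as a closed solution is smooth, the maximum principle shows that it is determined by its initial data.

If $M_t$ is the graph of a function $u(\cdot,t)$ over $\R^n$ and $\nu$ points downwards, then \eqref{eqn-imcf} becomes
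\be\label{eqn-u}
u_t=-\frac{\sqrt{1+|Du|^2}}{H},\qquad H=\operatorname{div}\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big)>0 .
\ee
The mean curvature satisfies an ultra-fast diffusion equation, and the solvability of such equations is governed by the behavior of the data at infinity \cite{DP}. The natural point of comparison is mean curvature flow. There every locally Lipschitz entire graph has a solution for all time, by Ecker and Huisken \cite{EH1,EH2}, and complete solutions of bounded curvature are unique, by Chen and Yin \cite{CY}.

The study of \eqref{eqn-u} was begun by Daskalopoulos and Huisken \cite{DH}. They obtained global solutions for uniformly star-shaped graphs of superlinear growth. In the critical case of linear growth they considered {\em convex} graphs which lie between two parallel round cones and satisfy
\be\label{eqn-DH}
0<c_0\leq H\,u\leq C_0 .
\ee
They proved existence, and uniqueness among solutions obeying bounds of this type, up to the time at which the cones become flat. At that time the solution converges to a plane. Choi and Daskalopoulos \cite{CD} then solved the existence problem for convex hypersurfaces of class $C^{1,1}_{\rm loc}$. They computed the maximal time from the tangent cone at infinity, and it is positive whenever the hypersurface lies inside a round cone. For arbitrary non-compact $C^{1,1}$ data, Xu \cite{Xu} constructed a unique slowest weak solution. Weak solutions as such are not unique, since they may jump to infinity at any time.

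These results leave two basic questions. Is a smooth complete solution determined by its initial data? Does the theory for convex graphs extend to mean convex ones? We show that the answer to both is no.

We write $\jx=(1+|x|^2)^{1/2}$. A {\em solution} on $[0,T]$ is a continuous function on $\R^n\times[0,T]$ which, for $t>0$, is $C^\infty$ and satisfies \eqref{eqn-u}. It is {\em smooth} if it is $C^\infty$ with $H>0$ up to $t=0$. We call a function $u_0\in C^\infty(\R^n)$ {\em regular} if
\be\label{eqn-reg}
|D^ju_0|\leq C_j\,\jx^{1-j}\quad(j\geq0),\qquad \jx\,H\geq c>0 .
\ee
A smooth solution is {\em regular} if \eqref{eqn-reg} holds uniformly on compact time intervals. Our main result is the following.

\begin{thm}\label{thm-main}
Let $n\geq2$ and $L>0$. There exist $u_0\in C^\infty(\R^n)$ with $H>0$, a time $\tau>0$, and two smooth solutions $u^+$, $u^-$ of \eqref{eqn-u} on $\R^n\times[0,\tau]$ with initial data $u_0$, such that
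$$|Du^\pm|\leq L,\qquad \sup_{\R^n\times[0,\tau]}|D^2u^\pm|<\infty,\qquad u^-(\cdot,t)\not\equiv u^+(\cdot,t)\ \ \text{for every } t\in(0,\tau].$$
Both are complete solutions of \eqref{eqn-imcf}: each is parametrized by embeddings $F_t:\R^n\to\R^{n+1}$ onto its graphs which satisfy \eqref{eqn-imcf}.

For $n=2$ the function $u_0$ is regular, satisfies \eqref{eqn-DH}, and lies above a round cone $\alpha|x|$ with $\alpha>0$.
\end{thm}

The same mechanism shows that the existence and convergence theorems of \cite{DH,CD} also fail without convexity.

\begin{thm}\label{thm-two}
Let $n=2$ and $L>0$.
\begin{enumerate}[{\rm(i)}]
\item There is $u_0\in C^\infty(\R^2)$ with $H>0$, $|Du_0|\leq L$ and $u_0\geq\alpha|x|$ for some $\alpha>0$, which is not the initial value of a solution on any interval $[0,\tau]$, $\tau>0$.
\item There is a regular $u_0$ with $|Du_0|\leq L$ whose regular solution has a finite maximal time $T$, although $u(\cdot,t)\geq\alpha|x|$ for some $\alpha>0$ and all $t<T$.
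\end{enumerate}
\end{thm}

In the positive direction, we show that regular data can lose uniqueness only through a jump of definite size at spatial infinity.

\begin{thm}\label{thm-gap}
Let $n\geq2$ and let $u_0$ be regular. There is a unique regular solution $u^+$ with initial data $u_0$ on a maximal interval $[0,T_{\max})$. Let $T<T_{\max}$. Every solution $u$ on $[0,T']$, $T'\leq T$, with initial data $u_0$ satisfies $u\leq u^+$. There is $\beta>0$, depending only on $u^+$ and $T$, such that $u\equiv u^+$ whenever $u^+-u\leq\beta\jx$. In particular $u\equiv u^+$ if $t\mapsto u(\cdot,t)/\jx$ is continuous in $L^\infty(\R^n)$.
\end{thm}

\begin{rem}[The mechanism]
We work with functions of degree one which are invariant under a group of spiral similarities of $\R^2$. Harmonic functions in this class are positive on spiral sectors of one fixed width. For minimal graphs the width {\em decreases} with the amplitude (Lemma \ref{lem-minimal}). Consequently a mean convex ridge over such a sector can collapse onto a much flatter minimal graph with the same edges.

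By the maximum principle, a collapse near infinity spreads inwards at once, unless the edges of the ridge are somewhere higher than a critical value $\mu_*$. Our initial data have a sequence of shells in which the edges exceed $\mu_*$ by amounts tending to zero. At $t=0$ these shells hold the collapse back at infinity. At any $t>0$ all but finitely many of them have sunk below $\mu_*$ and can let it through. It occurs for $u^-$ and does not occur for $u^+$.
\end{rem}

\begin{rem}[Scope]
For $n\geq3$ the examples in Theorem \ref{thm-main} are products of the two-dimensional example with $\R^{n-2}$. The initial data have no unique tangent cone at infinity. We do not know whether uniqueness can fail for data asymptotic to a single cone.
\end{rem}

\begin{rem}[Earlier ideas]
Minimal surfaces invariant under a spiral group are classical and go back to Lie. The bound on the speed in Proposition \ref{prop-Z} uses Tso's device \cite{Ts} of dividing by the distance to a barrier. Choi and Daskalopoulos \cite{CD} used a supporting cone for the same purpose. The curvature bound in Corollary \ref{cor-comp} follows an idea of Heidusch \cite{He}. We also rely on Wang's parabolic version \cite{Wa} of Savin's small perturbation theorem \cite{Sa}.
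\end{rem}

\section{The graph equation and preliminaries}\label{sec-prelim}

We set
$$W^2=1+|Du|^2,\qquad a^{ij}(Du)=\delta_{ij}-\frac{u_iu_j}{W^2},\qquad Q[u]=a^{ij}(Du)\,u_{ij}=WH,$$
and denote the vertical speed by $\psi=-u_t$. Equation \eqref{eqn-u} then reads
\be\label{eqn-Q}
\psi\,Q[u]=W^2,\qquad Q[u]>0 .
\ee
It is invariant under rotations of $\R^n$ and under $u\mapsto\rho^{-1}u(\rho x,t)$. Differentiating $\psi=W^2/Q[u]$ in $t$ gives
\be\label{eqn-psi}
\psi_t=\psi^2\mathcal A\psi,\qquad \mathcal A=\frac{a^{ij}}{W^2}D_{ij}+\Big(\frac{a^{ij}_{p_l}u_{ij}}{W^2}-\frac{2Q[u]\,u_l}{W^4}\Big)D_l .
\ee
Thus $\psi$ obeys the maximum principle on bounded cylinders. Bounds on $Du$ and $D^2u$ make $\mathcal A$ uniformly elliptic with bounded coefficients.

\begin{lem}[Higher regularity]\label{lem-higher}
Let $u$ be a smooth solution on $B_1\times[0,T]$ with $|Du|+|D^2u|+\psi\leq\Lambda$. Then all derivatives of $u$ are bounded on $B_{1/2}\times[t_0,T]$, $t_0>0$, in terms of $\Lambda$ and $t_0$. The bounds extend to $t_0=0$ if they may also depend on the derivatives of $u(\cdot,0)$.
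\end{lem}

\begin{proof}
By \eqref{eqn-Q}, $\psi$ is also bounded below, so \eqref{eqn-psi} is uniformly parabolic. The Krylov--Safonov estimate bounds $\psi$ in a H\"older norm. Elliptic Schauder estimates for $Q[u]=W^2/\psi$, together with interpolation in time, bound $D^2u$ in a H\"older norm. Parabolic Schauder estimates give the rest; see \cite{Li}.
\end{proof}

\begin{lem}[A bound on the speed which is local in time]\label{lem-speed}
Let $u$ be a smooth solution on $\bar B_R\times[t_0,T]$ with $|Du|+|D^2u|\leq\Lambda$. If $\psi\leq M$ on $\partial B_R\times[t_0,T]$, then
$$\psi\leq C(n,\Lambda,R)\big(M+(t-t_0)^{-1/2}\big)\qquad\text{on }B_R\times(t_0,T].$$
\end{lem}

\begin{proof}
For large $\lambda$, a multiple $\rho$ of $2e^{\lambda R}-e^{\lambda x_1}$ satisfies $\rho\geq1$ and $\mathcal A\rho\leq-1$. The function $N=M+(t-t_0)^{-1/2}$ satisfies $N'\geq-N^3/2$. At a first point where $\psi=\rho N$ we would have $-\rho N^3/2\leq\psi_t=\psi^2\mathcal A\psi\leq-\rho^2N^3$, which is impossible.
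\end{proof}

The next proposition requires no bound on the derivatives of the lower function.

\begin{prop}[Comparison principle]\label{prop-comp}
Let $\varrho$ denote either $|x|$ or $\jx$. Let $g$ be continuous on $\R^n\times[0,T]$ and smooth where $\varrho>0$, with
$$|g_t|\leq\Lambda\varrho,\qquad |Dg|+\varrho|D^2g|\leq\Lambda,\qquad(-g_t)\,Q[g]\leq1+|Dg|^2 .$$
There is $K=K(n,\Lambda)$ with the following property. Let $\gamma\geq0$, $R\geq1$ and $E=\gamma e^{Kt}(R+|x|^2/R)$. If $u$ is a solution with $u(\cdot,0)\leq C\jx$ and $u\leq g+E$ at $t=0$, then $u\leq g+E$ on $\R^n\times[0,T]$.

When $\varrho=\jx$, it is enough that $u$ be a solution away from the origin and that $u(x,t)\geq u(0,t)+c|x|$ for some $c>0$.
\end{prop}

\begin{proof}
After increasing $\gamma$ slightly, we may assume that the initial inequality is strict and $\gamma>0$. We have $u\leq u(\cdot,0)\leq C\jx$, while $E$ grows quadratically. So if the claim fails, there is a first point, with $t>0$, at which $u=g+E$. In the last case of the statement this point is not the origin, because $g+E$ is differentiable there.

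At this point $0>u_t\geq g_t+KE$. Hence $KE<-g_t\leq\Lambda\varrho$. In particular $\varrho>0$, and $E\leq\varrho$ if $K\geq\Lambda$. Since $R^2+|x|^2\geq\varrho^2$, we have $|DE|+\varrho|D^2E|\leq CE/\varrho$. The relations $Du=Dg+DE$ and $D^2u\leq D^2g+D^2E$ therefore give
$$Q[u]\leq Q[g]+C_1E/\varrho^2,\qquad |Du|^2\geq|Dg|^2-C_1E/\varrho,$$
with $C_1=C_1(n,\Lambda)$. Also $Q[u]\geq1/(-u_t)\geq1/(\Lambda\varrho)$. It follows that
$$1+|Du|^2=(-u_t)Q[u]\leq(-g_t)Q[u]-KE\,Q[u]\leq1+|Dg|^2+\Big(C_1\Lambda-\frac K\Lambda\Big)\frac E\varrho .$$
This is a contradiction when $K>C_1\Lambda(1+\Lambda)$.
\end{proof}

\begin{cor}\label{cor-comp}
\begin{enumerate}[{\rm(i)}]
\item A solution which starts below a regular solution remains below it.
\item Suppose $|Du_0|+\jx|D^2u_0|\leq\Lambda$. There is $c_1=c_1(n,\Lambda)>0$ such that every solution with $u(\cdot,0)\leq u_0$ satisfies $u\leq u_0-c_1t\jx$ for $t\leq1$.
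\item A regular solution with $|Du(\cdot,0)|\leq L$ satisfies $|Du|\leq L$ and $|D^2u|\leq C(n,L)\sup|D^2u(\cdot,0)|$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{prop-comp} with $\gamma=0$. For (ii) we take $g=u_0-c_1t\jx$. The gradient bound in (iii) follows by applying (i) to $u(x+z,t)$ and $u(x,t)+L|z|$.

For the curvature bound, let $\Box=\partial_t-H^{-2}\Delta$ along \eqref{eqn-imcf}, and let $v=1/W$. By \cite[Lemmas 2.1 and 2.4]{DH},
$$\Box h^i_j=\frac{|A|^2}{H^2}h^i_j-\frac2{H^3}\nabla^iH\,\nabla_jH-\frac2Hh^i_lh^l_j,\qquad\Box v=\frac{|A|^2}{H^2}v .$$
Let $\lambda>0$ be the largest principal curvature. These equations show that $\lambda/v$ cannot attain its maximum at a positive time. It tends to zero at spatial infinity, so it is bounded by its initial supremum. Since $H>0$, we have $|A|\leq C(n)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
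Write $u=u_0+\jx z$ and use the metric $\jx^{-2}dx^2$, which is complete and has bounded geometry. By \eqref{eqn-reg}, the equation for $z$ is uniformly parabolic near $z=0$, and its coefficients have bounded derivatives of all orders in this metric. Linear Schauder theory and the inverse function theorem thus give a regular solution $u^+$ for a short time. Corollary \ref{cor-comp}(i) shows that it is unique and that $u\leq u^+$ for every solution $u$.

Suppose now that $u^+-u\leq\beta\jx$, and let $E=\gamma e^{Kt}\jx^2$ with $\gamma>0$. Consider a first point at which $u=u^+-E$. There $E\leq\beta\jx$, and
$$-u_t\geq-u^+_t+KE,\qquad Q[u]\geq Q[u^+]-\frac{CE}{\jx^2},\qquad|Du|^2\leq|Du^+|^2+\frac{CE}{\jx}.$$
Since $Q[u^+]\geq c/\jx$, we have $Q[u]\geq c/(2\jx)$ if $\beta$ is small. Then \eqref{eqn-Q} gives
$$1+|Du|^2\geq1+|Du^+|^2+\Big(\frac{cK}2-C\Big)\frac E\jx,$$
which is impossible for large $K$. Hence $u\geq u^+-E$, and letting $\gamma\to0$ gives $u=u^+$. Under the continuity assumption, the set of $t$ such that $u=u^+$ on $[0,t]$ is therefore both open and closed.
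\end{proof}

We shall use the following result of Wang \cite[Theorem 1.1]{Wa}. Let $\mathsf F(M,p)$ be continuous and nondecreasing in the symmetric matrix $M$. Let $g$ be a smooth solution of $g_t=\mathsf F(D^2g,Dg)$ on $\bar B_1\times[-1,0]$. Assume that $\mathsf F$ is smooth and uniformly elliptic in the $\delta$-neighborhood of the set of values of $(D^2g,Dg)$. Then there is $\beta>0$ such that every viscosity solution $u$ with $|u-g|\leq\beta$ satisfies $|D(u-g)|+|D^2(u-g)|\leq\delta$ on $B_{1/2}\times(-\frac14,0]$. The constant $\beta$ depends only on $n$, $\delta$, bounds for the derivatives of $g$, and the ellipticity constants and $C^2$ norm of $\mathsf F$ in that neighborhood.

\begin{lem}[Small perturbations]\label{lem-pert}
Let $g$ be a smooth solution of \eqref{eqn-u} on a compact cylinder $\mathcal K$. There is $\beta>0$ with the following property. Let $\mathcal Q=\bar B_\rho(x_0)\times[t_0-\rho^2,t_0]\subset\mathcal K$ with $\rho\leq1$, and let $u$ be a smooth solution on $\mathcal Q$ with $|u-g|\leq\beta\rho^2$. Then
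$$|D(u-g)|+|D^2(u-g)|\leq1\quad\text{and}\quad-u_t\leq-2g_t\qquad\text{at }(x_0,t_0).$$
\end{lem}

\begin{proof}
Put $\mathsf F(M,p)=-(1+|p|^2)/\max(a^{ij}(p)M_{ij},q_0)$, where $q_0>0$ is smaller than $\min_{\mathcal Q}Q[u]$ and than $\frac14\min_{\mathcal K}Q[g]$. Both $u$ and $g$ solve the equation associated with $\mathsf F$, and near the values of $(D^2g,Dg)$ the operator does not depend on $q_0$.

Subtract from $u$ and $g$ the affine function tangent to $g(\cdot,t_0)$ at $x_0$, rescale $\mathcal Q$ parabolically to unit size, and divide by $\rho^2$. The new operator is $\mathsf F(M,p_0+\rho p)$ with $p_0=Dg(x_0,t_0)$. Wang's theorem applies with constants independent of $\mathcal Q$, and a small $\delta$ gives the claim.
\end{proof}

\section{Spiral solutions}\label{sec-spiral}

From now on $n=2$, except at the very end of the proof of Theorem \ref{thm-main}. We fix
$$a=\tfrac12,\qquad\om=\frac1{1+a^2},\qquad\ell_*=\frac\pi\om=\frac{5\pi}4,\qquad\zeta=\tfrac1{10},\qquad I=[-\zeta,\ell_*+\zeta].$$
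Note that $I$ is shorter than $2\pi$. In polar coordinates $(r,\theta)$ we put $s=\log r$ and $\xi=\theta-as$.

A {\em profile} is a function $F(\xi)$, either $2\pi$-periodic or defined on $I$. It determines the function
$$[F]=r\,F(\xi)$$
on the plane or on a spiral sector. Let $T_\sigma$ be the similarity of $\R^2$ which fixes $\xi$ and adds $\sigma$ to $s$. The transformation $u\mapsto e^{-\sigma}u(T_\sigma x,t)$ preserves \eqref{eqn-u} and fixes $[F]$.

In the polar frame, $u=[F]$ has $Du=(p,q)$ with $p=F-aF'$ and $q=F'$, and
$$rD^2u=\begin{pmatrix}a^2F''-aF'&-aF''\\-aF''&F''+p\end{pmatrix}.$$
With $d=q-ap$ it follows that
\be\label{eqn-Qspiral}
r\,Q[u]=(1+a^2)F''-2aF'+F-\frac{d\,(dF''+pq)}{W^2}=\alpha(F,F')\,h(F).
\ee
Here $\alpha=1+a^2-d^2/W^2$, and
\be\label{eqn-h}
h(F)=F''-\Phi(F,F'),\qquad\Phi(F,F')=2a\om F'-\om F+O\big((|F|+|F'|)^3\big),
\ee
where $\Phi$ is analytic and odd. A profile is {\em minimal} if $h(F)=0$.

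All profiles below are so small in $C^1$ that $1\leq\alpha\leq2$, $-1\leq\Phi_F\leq-\om/2$ and $|\Phi_{F'}|\leq1$. Hence, for constants $\eta\geq0$,
\be\label{eqn-shift}
h(F+\eta)\geq h(F)+\om\eta/2,\qquad h(F-\eta)\leq h(F)-\om\eta/2 .
\ee
Moreover, the linearizations of $h$ satisfy the maximum principle on intervals of length at most $2\zeta$. Indeed, $1-\xi^2/(4\zeta^2)$ is a positive strict supersolution on $[-\zeta,\zeta]$.

Let $F_y$ be the minimal profile with $F_y(0)=0$ and $F_y'(0)=\om y$, considered on $[-2\zeta,\ell_*+2\zeta]$, and let
$$\varphi(\xi)=e^{a\om\xi}\sin\om\xi .$$
All our examples rest on the following lemma.

\begin{lem}\label{lem-minimal}
The function $F_y/y$ depends smoothly on $y^2$ and equals $\varphi$ at $y=0$. For small $y>0$, the profile $F_y$ has exactly one critical point, and it is positive exactly on an interval $(0,\ell(y))$. The length is a smooth function of $y^2$, and
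$$\ell(y)=\ell_*-b_0y^2+O(y^4)\qquad\text{with }b_0>0 .$$
In particular $\ell'(y)<0$ for small $y>0$.
\end{lem}

\begin{proof}
The function $\varphi$ solves $(1+a^2)\varphi''-2a\varphi'+\varphi=0$ with $\varphi(0)=0$ and $\varphi'(0)=\om$. On our interval it has simple zeros at $0$ and $\ell_*$, and one nondegenerate critical point. Since $\Phi$ is odd, only the sign of $b_0$ needs proof.

Write $F_y=y\varphi+y^3\varphi_3+O(y^5)$. For $u=[\varphi]$ one computes $|Du|^2=\om e^{2a\om\xi}$ and $r\,Du\cdot D\xi=d=e^{a\om\xi}\cos\om\xi$. Hence
$$r\,D^2u(Du,Du)=\tfrac r2\,Du\cdot D|Du|^2=a\om^2e^{3a\om\xi}\cos\om\xi .$$
By \eqref{eqn-Qspiral}, this expression equals $(1+a^2)\varphi_3''-2a\varphi_3'+\varphi_3$, and $\varphi_3$ has zero Cauchy data at $0$. The fundamental solution of this initial value problem is $\varphi$ itself, so
$$\varphi_3(\ell_*)=a\om^2\int_0^{\ell_*}\varphi(\ell_*-\xi)\,e^{3a\om\xi}\cos\om\xi\,d\xi=\frac{a\om^2}2e^{a\pi}\int_0^{\pi/\om}e^{2a\om\xi}\sin2\om\xi\,d\xi<0 .$$
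The last sign holds because the weight is larger on the half of the interval where the sine is negative. Since $\varphi'(\ell_*)<0$, we obtain $b_0=\varphi_3(\ell_*)/\varphi'(\ell_*)>0$.
\end{proof}

We fix an absolute constant $C_0$ with $\|F_y\|_{C^1}\leq C_0y$. We also fix a small $\e>0$, and put $\mu_0=4C_0\e$. The number $\e$ is subject only to smallness conditions which are absolute or depend on $L$.

We will need to take smooth maxima of profiles. Let $\chi$ be the smooth convex function with $\chi=0$ for $x\leq-1$, $\chi=x$ for $x\geq1$, and
$$\chi'(x)=\lambda(x):=\big(1+e^{-x/(1-x^2)}\big)^{-1}\qquad\text{for }|x|<1 .$$
For $w>0$ define
$$\mx_w(U,V)=V+w\,\chi\Big(\frac{U-V}w\Big).$$
This lies between $\max(U,V)$ and $\max(U,V)+w$, and it equals $\max(U,V)$ where $|U-V|\geq w$. It is nondecreasing in $U$, $V$ and $w$. Adding a constant to both $U$ and $V$ adds the same constant to it.

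\begin{lem}\label{lem-max}
If $w$ is smaller than an absolute constant, then $M=\mx_w(U,V)$ satisfies $M'=\lambda U'+(1-\lambda)V'$ and
$$h(M)\geq\lambda\,h(U)+(1-\lambda)\,h(V),\qquad\lambda=\chi'\big((U-V)/w\big).$$
\end{lem}

\begin{proof}
We may assume that $x=(U-V)/w$ lies in $(-1,1)$. Let $e(x)=\chi-x\chi'=\int_{|x|}^1\sigma\lambda'(\sigma)\,d\sigma$. Then $\lambda'\geq\lambda(1-\lambda)$ and $e\geq c\,\lambda(1-\lambda)$ for an absolute $c>0$. We have
$$M=\lambda U+(1-\lambda)V+we,\qquad M''=\lambda U''+(1-\lambda)V''+\frac{\lambda'}w(U'-V')^2 .$$
By $\Phi_F\leq-\om/2$ and Taylor's formula,
$$\Phi(M,M')\leq\lambda\Phi(U,U')+(1-\lambda)\Phi(V,V')+C\lambda(1-\lambda)\big((U'-V')^2+w^2\big)-\frac\om2we .$$
For small $w$, the error term is absorbed by the terms containing $\lambda'/w$ and $we$.
\end{proof}

Next we allow the profile to change slowly with the scale. By a {\em path} we mean a family of smooth profiles $\Pi_\sigma$, $0\leq\sigma\leq1$, which is continuous in $C^\infty$.

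\begin{lem}\label{lem-glue}
Let $\Pi_\sigma$ be a path with $h(\Pi_\sigma)>0$, and let $\eta>0$. There are $\Lambda>0$, a smooth function $\Pi(s,\xi)$ and a continuous function $\sigma(s)$ such that:
\begin{enumerate}[{\rm(i)}]
\item $\sigma(s)=0$ and $\Pi(s,\cdot)=\Pi_0$ for $s\leq0$, while $\sigma(s)=1$ and $\Pi(s,\cdot)=\Pi_1$ for $s\geq\Lambda$;
\item each $\Pi(s,\cdot)$ is an average of profiles of the path, and $|\Pi(s,\cdot)-\Pi_{\sigma(s)}|+|\partial_s\Pi|\leq\eta$;
\item $Q[\,r\Pi(s-s_0,\xi)\,]>0$ for every $s_0\in\R$.
\end{enumerate}
The same holds with the signs of $h$ and $Q$ reversed.
\end{lem}

\begin{proof}
Reparametrize the path so that it is constant near both ends, mollify it slightly in the parameter, and substitute $s/\Lambda$ for the parameter. All terms of $rQ$ which involve $s$-derivatives of $\Pi$ are $O(1/\Lambda)$. The claim follows from \eqref{eqn-Qspiral} for large $\Lambda$.
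\end{proof}

\begin{lem}\label{lem-cap}
Let $P\geq0$ be a smooth periodic profile with $h(P)\geq0$ and $\|P\|_{C^1}\leq\mu_0/2$. There is $c>0$, depending on $P$, with the following property. Let $\mu:[0,\infty)\to(0,\mu_0]$ be smooth with bounded derivatives and equal to $\mu_0$ near $0$. Assume that $\inf\mu\leq\mu_0/2$ and $|\mu'|+|\mu''|\leq c\mu$. Then
$$u_0=r\big(P(\xi)+\mu(s)\big),\qquad r\geq1,$$
extends to a smooth positive function on $\R^2$ with
$$H>0,\qquad u_0\geq[P+\inf\mu],\qquad|Du_0|\leq C\e,\qquad|D^ju_0|\leq C_j\jx^{1-j},$$
where $C$ is absolute. If $\inf\mu>0$, then $u_0$ is regular.
\end{lem}

\begin{proof}
For $r\geq1$ and small $c$, formulas \eqref{eqn-Qspiral} and \eqref{eqn-shift} give $rQ[u_0]\geq\om\mu(s)/4$. By \eqref{eqn-h},
$$h(\sigma P+\mu_0)\geq\sigma h(P)+\om\mu_0-O(\e^3)>0\qquad\text{for }0\leq\sigma\leq1 .$$
We use Lemma \ref{lem-glue} with this path to continue $u_0$ inwards until it equals $\mu_0r$. We then round off the vertex by a convex radial function which lies above $\mu_0r$ and has $H>0$. Since $\mu_0\geq P+\inf\mu$, the lower bound is preserved.
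\end{proof}

The last lemma of this section describes how a collapse spreads inwards.

\begin{lem}\label{lem-sweep}
Let $V_\sigma$ be a path of minimal profiles on $I$, let $[\xi^-_\sigma,\xi^+_\sigma]\subset I$ be intervals depending continuously on $\sigma$, and let $\eta>0$ be small. There is $\Lambda>0$ with the following property.

Let $u\in C^\infty(\R^2)$ satisfy $H>0$ and $u\leq C_*\jx$. Let $R\geq1$ and $s_0\geq\log R$. Assume that $u\leq r(V_\sigma-2\eta)$ in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $\sigma\in[0,1]$, $\ \xi=\xi^\pm_\sigma$, $\ R\leq r\leq e^{s_0+\Lambda}$;
\item $\sigma=1$, $\ \xi=\xi^\pm_1$, $\ r\geq R$;
\item $\sigma=1$, $\ \xi^-_1\leq\xi\leq\xi^+_1$, $\ r$ sufficiently large.
\end{enumerate}
Then, with $C$ depending only on $C_*$,
$$u\leq r(V_0-\eta/2)+CR\qquad\text{for }\ \xi^-_0\leq\xi\leq\xi^+_0,\quad R\leq r\leq e^{s_0}.$$
\end{lem}

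\begin{proof}
By \eqref{eqn-shift}, $h(V_\sigma-\eta)<0$. We apply Lemma \ref{lem-glue} to this path with tolerance $\eta/2$ and put $S=r\Pi(s-s_0,\xi)$, so that $Q[S]<0$. Consider the domain
$$\Omega=\big\{r>R,\ \ \xi^-_{\sigma(s-s_0)}<\xi<\xi^+_{\sigma(s-s_0)}\big\}.$$
By (a) and (b), $u\leq S$ on the lateral boundary of $\Omega$. By (c), the same holds for large $r$. On $r=R$ we have $u-S\leq CR$. Since $Q[u]>0>Q[S]$, the difference $u-S$ has no interior maximum. Hence $u\leq S+CR$ in $\Omega$.
\end{proof}

\section{The ridge and its critical height}\label{sec-ridge}

In this section we construct the profiles from which the initial data will be assembled. For small $w>0$ we define the {\em ridge}
$$P=\mx_w(F_\e,0)\quad\text{on }I,$$
extended by zero to a smooth periodic profile. By Lemma \ref{lem-max}, $h(P)\geq0$. The support of $P$ is an interval which contains $[0,\ell(\e)]$ and shrinks to it as $w\to0$. We write its length as $\ell(y_w)$. Then $y_w<\e$, and $y_w\to\e$ as $w\to0$.

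We split $I$ into
$$J_-=[-\zeta,\zeta],\qquad J_0=[\zeta,\ell_*-\zeta],\qquad J_+=[\ell_*-\zeta,\ell_*+\zeta],$$
and compare $P$ with the minimal profiles
$$U_{y,b}(\xi)=F_y(\xi+b),\qquad0<y\leq\e,\quad0\leq b\leq\bar b(y):=\ell(y)-\ell(\e).$$
These are strictly increasing on $J_-$, strictly decreasing on $J_+$, and negative at the ends of $I$. Since $\bar b(y)=O(\e(\e-y))$, Lemma \ref{lem-minimal} gives
\be\label{eqn-diff}
F_\e-U_{y,b}=(\e-y)\big(\varphi+O(\e^2)\big)\qquad\text{in }C^1(I).
\ee
In particular $U_{y,b}\leq F_\e\leq P$ on $J_0$.

Let $m_\pm(y,b)=\max_{J_\pm}(U_{y,b}-P)$. Then $m_-$ is strictly increasing in $b$, and $m_+$ is strictly decreasing in $b$. So $\max(m_-,m_+)$ has a unique minimum point $b(y)\in[0,\bar b(y)]$, which is continuous in $y$. We set
$$U_y=U_{y,b(y)},\qquad m(y)=\max(m_-,m_+)(y,b(y)),\qquad\mu_*=\sup_{0<y\leq\e}m(y).$$
Note that $U_\e=F_\e$ and $m(y)\leq C_0y$.

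\begin{lem}\label{lem-m}
Let $w$ be small. Then $\mu_*>0$, and $\mu_*=m(y_*)$ for some $y_*\in(0,\e)$. Moreover:
\begin{enumerate}[{\rm(i)}]
\item $U_y\leq P+\mu_*$ on $I$ for all $y\in(0,\e]$;
\item there is $c>0$ such that $m(y)\geq cy$ for $0<y\leq y_*$;
\item for $0<y\leq y_*$ we have $U_y\leq P+m(y)$ on $I$. Equality holds at exactly two points $\xi_\pm(y)$, which are interior to $J_\pm$ and depend continuously on $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y<y_w$. Choose $b$ so that the positivity interval of $U_{y,b}$ has the same midpoint as the support of $P$. This $b$ is admissible, because the positivity interval then contains $[0,\ell(\e)]$. Evaluating at the ends of the support gives $m_\pm(y,b)\geq c'y\,(\ell(y)-\ell(y_w))$ with an absolute $c'>0$. By the monotonicity of $m_\pm$ in $b$,
$$m(y)\geq c'y\,\big(\ell(y)-\ell(y_w)\big)\qquad\text{for }y<y_w .$$
On the other hand, \eqref{eqn-diff} gives $m(y)\leq C(\e-y)$ with $C$ absolute. As $w\to0$, the value $m(\e/2)$ therefore stays bounded below, while $\sup_{y\geq y_w}m(y)$ is bounded above by a quantity tending to zero. For small $w$, the supremum of $m$ is thus attained at some $y_*<y_w$. This proves (ii). Part (i) follows from the definitions.

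By \eqref{eqn-diff}, $F_\e-U_{y,b}$ is nondecreasing on $J_-$ and nonincreasing on $J_+$. For $b=0$ both $F_\e$ and $U_{y,b}$ vanish at $0$, so $m_-(y,0)\leq0$. For $b=\bar b(y)$ both vanish at $\ell(\e)$, so $m_+(y,\bar b(y))\leq0$.

If $m_->m_+$ at the minimum point, then $b(y)=0$ and $m(y)\leq0$. The case $m_+>m_-$ is symmetric. So $m_-=m_+=m(y)$ whenever $m(y)>0$. In that case the maxima are interior, because $U_y\leq P$ at the ends of $J_\pm$.

Suppose that $U_y=P+m(y)$ at two points of $J_-$, or at two points of $J_+$. Since $h(P+m(y))>0=h(U_y)$, the maximum principle on short intervals gives $P+m(y)<U_y$ between them, which is false. Hence the maximum points are unique, and therefore continuous in $y$.
\end{proof}

We now fix $w$, and call $\mu_*$ the {\em critical height}. For small $\kappa\in(0,\mu_*/2)$ let
$$\delta=\sup\{y\in(0,y_*]:m(y)\leq\kappa\}.$$
Then $m(\delta)=\kappa$, and $m>\kappa$ on $(\delta,y_*]$. Also $\delta\leq\kappa/c$ by Lemma \ref{lem-m}(ii). The {\em collapsed profile} is the periodic function
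$$Z=U_\delta\ \ \text{on }[\xi_-(\delta),\xi_+(\delta)],\qquad Z=P+\kappa\ \ \text{elsewhere}.$$

\begin{lem}\label{lem-Z}
The profile $Z$ is of class $C^{1,1}$, and $h(Z)\geq0$ almost everywhere. It satisfies $\kappa\leq Z\leq P+\kappa$ and $\|Z\|_{C^1}\leq\Lambda_0\kappa$, with $\Lambda_0$ independent of $\kappa$.
\end{lem}

\begin{proof}
The two pieces are tangent at $\xi_\pm(\delta)$, and $U_\delta\leq P+\kappa$. Since $U_\delta$ increases and then decreases, on $[\xi_-(\delta),\xi_+(\delta)]$ it is at least its smaller end value, which is at least $\kappa$. On this interval its $C^1$ norm is at most $C_0\delta$.

On $J_-$ we have $P'=\chi'(F_\e/w)F_\e'$. The first factor is nondecreasing, and the second is comparable to $\e$. So to the left of $\xi_-=\xi_-(\delta)$,
$$0\leq P\leq P(\xi_-)\leq C_0\delta,\qquad0\leq P'\leq CP'(\xi_-)=CU_\delta'(\xi_-)\leq C\delta .$$
The right end is treated in the same way.
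\end{proof}

Above the critical height, the ridge can be joined to a nearly flat profile without ever rising above itself.

\begin{lem}\label{lem-path}
Let $\mu_*<\mu\leq\mu_0$. Let $G$ be a smooth periodic profile with $h(G)>0$, $\kappa/2\leq G\leq P+\kappa$ and $\|G\|_{C^1}\leq\e$. There is a path $\Pi_\sigma$ from $P+\mu$ to $G$ with
$$h(\Pi_\sigma)>0,\qquad G\leq\Pi_\sigma\leq P+\mu,\qquad\|\Pi_\sigma\|_{C^1}\leq C\e,$$
where $C$ is absolute.
\end{lem}

\begin{proof}
Consider the profiles
$$N=\mx_{w'}(U_y+\eta,\vartheta)\ \ \text{on }I,\qquad N=\vartheta\ \ \text{outside }I,$$
with positive parameters $w',\eta,\vartheta$. Such a profile is smooth provided $U_y+\eta<\vartheta-w'$ at the ends of $I$. In that case $h(N)>0$, by \eqref{eqn-shift} and Lemma \ref{lem-max}. For $(y,w',\eta,\vartheta)=(\e,w,\mu,\mu)$ we get $N=P+\mu$.

Let $\eta_1=\min(w,\kappa/16,(\mu-\mu_*)/2)$. We move the parameters in two stages.

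First we keep $y=\e$ and move $(w',\eta,\vartheta)$ linearly to $(\eta_1,\eta_1,\kappa/4)$. The condition at the ends of $I$ holds, since $\eta\leq\vartheta$ and $F_\e<-w$ there. The profiles decrease, so they stay below $P+\mu$.

Then we decrease $y$ until $U_y\leq\kappa/16$. The condition at the ends holds, since $U_y<0$ there. By Lemma \ref{lem-m}(i), $N\leq P+\mu_*+2\eta_1\leq P+\mu$. The final profile is the constant $\kappa/4$.

Call the resulting path $N_\sigma$, and set $\Pi_\sigma=\mx_{w_1}(N_\sigma,G)$ with $w_1=\min(w,\kappa/4,(\mu-\kappa)/2)$. Then $\Pi_0=P+\mu$ and $\Pi_1=G$, and $h(\Pi_\sigma)>0$ by Lemma \ref{lem-max}. At each point, either $\Pi_\sigma=N_\sigma$ or $\Pi_\sigma\leq G+2w_1\leq P+\mu$.
\end{proof}

\section{Existence of solutions with spiral asymptotics}\label{sec-exist}

By \eqref{eqn-Qspiral}, the function $[F(\cdot,t)]$ solves \eqref{eqn-u} away from the origin if and only if
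\be\label{eqn-F}
F_t=-\frac{B(F,F')}{h(F)},\qquad h(F)>0,\qquad\text{where }B=W^2/\alpha .
\ee
This is a parabolic equation on the circle, so smooth data with $h>0$ have a solution for a short time. We put $\Psi=-F_t$ and $\mathcal L=\partial_\xi^2-\Phi_{F'}\partial_\xi-\Phi_F$. Then $h_t=-\mathcal L\Psi$, and
\be\label{eqn-Psi}
\Psi_t=\frac{\Psi^2}B\,\mathcal L\Psi-\frac\Psi B\big(B_F\Psi+B_{F'}\Psi'\big).
\ee

\begin{lem}\label{lem-basic}
A smooth positive solution of \eqref{eqn-F} with small initial $C^1$ norm satisfies, with absolute constants $C$,
\begin{gather*}
\|F(t)\|_{C^1}\leq C\|F(0)\|_{C^1},\qquad\min F(t)^2\geq\min F(0)^2-Ct,\\
\max\frac1{\Psi(t)}\leq\max\frac1{\Psi(0)}+Ct .
\end{gather*}
The solution can be continued as long as $\Psi$ stays bounded above.
\end{lem}

\begin{proof}
The derivatives of $u=[F]$ solve the linearized equation, which has no term of order zero. So $|Du|^2$ is a subsolution. It is a periodic function of $\xi$ comparable to $F^2+F'^2$, and the maximum principle gives the first estimate.

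At a minimum of $F$ we have $h\geq\om F/2$, hence $F_t\geq-C/F$. At a minimum of $\Psi$ we have $\mathcal L\Psi\geq0$, hence $\Psi_t\geq-C\Psi^2$. This gives the other two estimates. In particular $h$, and therefore $F''$, stays bounded. The last claim follows from Lemma \ref{lem-higher}.
\end{proof}

Although $h(Z)$ vanishes on a long interval, the flow starting from $Z$ becomes smooth at once.

\begin{prop}\label{prop-Z}
Let $\kappa$ be small. There are $\tau_0>0$ and smooth solutions $Z^i$ of \eqref{eqn-F} on $[0,\tau_0]$, with $Z^i(0)>Z$, which converge uniformly to a continuous function $Z(t)$. The limit satisfies $Z(0)=Z$ and $Z(t)\geq\kappa/2$, and for $t>0$ it is a smooth solution of \eqref{eqn-F}.
\end{prop}

\begin{proof}
By \eqref{eqn-shift}, $h(Z+1/i)\geq\om/(2i)$ almost everywhere. The function $\Phi(Z+1/i,Z')$ is Lipschitz. So a sufficiently fine mollification $Z^i(0)$ of $Z+1/i$ satisfies $Z^i(0)>Z$ and $0<h(Z^i(0))\leq C$, with $C$ independent of $i$.

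Let $F=Z^i$ be the corresponding solution. By Lemmas \ref{lem-Z} and \ref{lem-basic}, there is $\tau_0>0$ such that, for large $i$ and as long as the solution exists in $[0,\tau_0]$,
$$F\geq\kappa/2,\qquad\|F\|_{C^1}\leq C\Lambda_0\kappa,$$
and $h(F)$ is bounded above uniformly in $i$.

It remains to bound $\Psi$. Put $\rho=F-\kappa/4\geq\kappa/4$. By \eqref{eqn-h}, if $\kappa$ is small in terms of $\Lambda_0$,
$$\mathcal L\rho=h+\big(\Phi-F\Phi_F-F'\Phi_{F'}\big)+\frac\kappa4\Phi_F\leq h+C(\Lambda_0\kappa)^3-\frac{\om\kappa}8\leq\frac B\Psi-\frac{\om\kappa}{16}.$$
At a spatial maximum of $Y=\Psi/\rho$ we have $\Psi'=Y\rho'$ and $\mathcal L\Psi\leq Y\mathcal L\rho$. Since $\rho_t=-\Psi$, equation \eqref{eqn-Psi} gives at this point
$$Y_t=\frac{\Psi_t}\rho+Y^2\leq CY^2-\frac{\om\kappa\rho}{16B}\,Y^3\leq CY^2-c\kappa^2Y^3 .$$
Hence $\Psi\leq C_\kappa(1+t^{-1/2})$, independently of $i$. So the solutions exist on $[0,\tau_0]$ and are equicontinuous. By Lemma \ref{lem-higher} they obey uniform estimates for $t>0$. A subsequence has the required properties.
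\end{proof}

We now fix $\kappa$ so small that, in addition,
\be\label{eqn-kappa}
\max Z<\tfrac12\min(\mu_*,\max P),\qquad\|Z(t)\|_{C^1}\leq\e\ \ \text{for }0\leq t\leq\tau_0 .
\ee

\begin{prop}\label{prop-long}
Let $G$ be a smooth positive solution of \eqref{eqn-F} on $[0,T]$. Let $u_0$ be regular and equal to $[G(0)]$ outside a compact set. Then the regular solution $u$ with initial data $u_0$ exists on $[0,T]$, and
\be\label{eqn-sand}
\inf\big(u_0-[G(0)]\big)\leq u-[G]\leq\sup\big(u_0-[G(0)]\big).
\ee
\end{prop}

\begin{proof}
On the interval of existence, both inequalities follow from Proposition \ref{prop-comp}. For the upper one we take $\varrho=|x|$ and let $g$ be $[G]$ plus a constant. For the lower one we take $g=u$ and use the last statement of that proposition.

Suppose that the maximal time is $T'\leq T$. By \eqref{eqn-sand}, the solutions $e^{-\sigma}u(T_\sigma x,t)$ converge to $[G]$ as $\sigma\to\infty$, uniformly on $\{\frac12\leq r\leq2\}\times[0,T')$. Lemma \ref{lem-pert} then gives $R_0$ such that
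$$r|D^2u|+\psi/r\leq C\qquad\text{for }r\geq R_0,\quad T'/2\leq t<T'.$$
In $B_{R_0}$, the speed $\psi$ is bounded by the maximum principle, and $Du$ and $D^2u$ are bounded by Corollary \ref{cor-comp}(iii). We apply Lemma \ref{lem-higher} on balls of radius $\jx/2$, after rescaling. This shows that \eqref{eqn-reg} holds uniformly up to $T'$. So the solution extends past $T'$, a contradiction.
\end{proof}

\section{The approximating solutions and the bound on $1/H$}\label{sec-bound}

We first define the initial data. Choose $\mu_k\in(\mu_*,\mu_0)$ decreasing to $\mu_*$, and $\sigma_k\in(0,\tau_0/2)$ decreasing to $0$. The profiles $G^k=Z(\sigma_k)$ increase with $k$ and satisfy
$$h(G^k)>0,\qquad\kappa/2\leq G^k\leq Z\leq P+\kappa .$$
By Lemmas \ref{lem-path} and \ref{lem-glue}, there are lengths $\Lambda_k$ and smooth functions $\Pi^k(s,\xi)$ such that $\Pi^k=P+\mu_k$ for $s\leq0$, $\Pi^k=G^k$ for $s\geq\Lambda_k$, and $G^k\leq\Pi^k\leq P+\mu_k$ throughout. For every $s_0$, the function $r\Pi^k(s-s_0,\xi)$ has $H>0$ and gradient at most $C\e$. Its Hessian is at most $C_k/r$, with $C_k$ independent of $s_0$.

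Now choose a function $\mu:[0,\infty)\to[\kappa,\mu_0]$ as in Lemma \ref{lem-cap}, and alternating sequences $s_1<s_1'<s_2<s_2'<\cdots$, such that
\begin{enumerate}[(1)]
\item $\mu=\kappa$ on $[s_j-j,s_j+j]$;
\item $\mu=\mu_k$ on $[s_k'-1,s_k'+\Lambda_k]$, where $e^{s_k'}\geq C_k$;
\item $\mu$ is monotone between consecutive intervals, so that $\limsup_{s\to\infty}\mu=\mu_*$.
\end{enumerate}
This is possible because the intervals may be placed as far apart as we wish. Let $u_0$ be the regular function which Lemma \ref{lem-cap} assigns to $P$ and $\mu$, so that
$$u_0=r\big(P(\xi)+\mu(s)\big)\quad\text{for }r\geq1,\qquad u_0\geq[P+\kappa]\quad\text{on }\R^2 .$$
Define
$$u_0^k=u_0\ \ \text{for }s\leq s_k',\qquad u_0^k=r\,\Pi^k(s-s_k',\xi)\ \ \text{for }s\geq s_k'.$$
Each $u_0^k$ is regular and equals $[G^k]$ outside a compact set. By construction,
$$[G^k]\leq u_0^k\leq u_0^{k+1}\leq u_0,\qquad|Du_0^k|\leq C\e,\qquad\sup_k\sup_{\R^2}|D^2u_0^k|<\infty .$$
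The constant in the gradient bound is absolute. We may therefore assume that $\e$ was chosen with $C\e\leq\min(L,\frac12)$.

Let $u^+$ be the regular solution with initial data $u_0$. Fix $\tau\leq\min(1,\tau_0/2)$ so small that $u^+$ exists on $[0,\tau]$ and
\be\label{eqn-plus}
u^+\geq u_0-\tfrac12(\max P)\jx\qquad\text{on }\R^2\times[0,\tau].
\ee
By Proposition \ref{prop-long}, the regular solution $u^k$ with initial data $u_0^k$ exists on $[0,\tau]$. By \eqref{eqn-sand} and Corollary \ref{cor-comp},
\begin{gather}
[Z(t+\sigma_k)]\leq u^k\leq u^{k+1}\leq u^+,\qquad u^k\leq[Z]+K_k,\qquad u^k\leq u_0-c_1t\jx,\label{eqn-order}\\
|Du^k|\leq\min(L,\tfrac12),\qquad|D^2u^k|\leq C,\label{eqn-C2}
\end{gather}
where $c_1>0$ and $C$ do not depend on $k$.

The main step is to show that, at any positive time, the ridge has collapsed on all distant intervals of type (1), uniformly in $k$. Put $\rho_j=e^{s_j}$.

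\begin{prop}\label{prop-collapse}
For every $t_0\in(0,\tau)$ and $\beta>0$ there is $j_0$ such that, for all $j,k\geq j_0$,
$$\big|u^k-[Z(t)]\big|\leq\beta\rho_j\qquad\text{for }\ \rho_j/2\leq r\leq2\rho_j,\quad t_0\leq t\leq\tau .$$
\end{prop}

\begin{proof}
The lower bound follows from \eqref{eqn-order}, since $\sigma_k\to0$. For the upper bound, use Proposition \ref{prop-Z} to fix $i$ and $t_1\in(0,t_0)$ with
\be\label{eqn-i}
|Z^i(t-t_1)-Z(t)|\leq\beta/4\qquad\text{for }t_1\leq t\leq\tau .
\ee
Recall that $Z^i(0)>Z$, and that $U_y$ and $\xi_\pm(y)$ are continuous in $y$. So there is $y_1\in(\delta,y_*)$ with
\be\label{eqn-y1}
U_{y_1}\leq Z^i(0)\ \ \text{on }[\xi_-(y_1),\xi_+(y_1)],\qquad P+\kappa\leq Z^i(0)\ \ \text{outside this interval}.
\ee
Choose $\eta>0$ with
$$2\eta\leq\min\Big(\min_{[y_1,y_*]}m-\kappa,\ \frac{c_1t_1}2,\ \frac{\mu_*}2\Big).$$

We apply Lemma \ref{lem-sweep} to $u=u^k(\cdot,t_1)$, with the path $U_y$, $y_1\leq y\leq y_*$, and the intervals $[\xi_-(y),\xi_+(y)]$. Let $\Lambda$ be the length given by that lemma, which does not depend on $j$ or $k$. For large $j$ we take
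$$R=e^{s_j-j},\qquad s_0=s_j+j-\Lambda .$$
The three hypotheses hold for the following reasons.
\begin{enumerate}[(a)]
\item For $R\leq r\leq e^{s_0+\Lambda}$ we have $u\leq u_0=r(P+\kappa)$. At $\xi_\pm(y)$ we have $U_y=P+m(y)\geq P+\kappa+2\eta$.
\item If $j$ is large, then $\mu(s)\leq\mu_*+c_1t_1/2$ for $r\geq R$. By \eqref{eqn-order}, $u\leq r(P+\mu_*-2\eta)$ there. At $\xi_\pm(y_*)$ we have $P+\mu_*=U_{y_*}$.
\item On $[\xi_-(y_*),\xi_+(y_*)]$ we have $U_{y_*}\geq\mu_*$, because $U_{y_*}$ increases and then decreases. On the other hand $u\leq[Z]+K_k$, and $\max Z<\mu_*/2$ by \eqref{eqn-kappa}.
\end{enumerate}
The lemma, the bound $u\leq r(P+\kappa)$ and \eqref{eqn-y1} now give
$$u^k(\cdot,t_1)\leq[Z^i(0)]+CR\qquad\text{for }R\leq r\leq e^{s_0},$$
with $C$ independent of $j$ and $k$. For $r\leq R$ we have $u^k\leq CR$, and for $r\geq e^{s_0}$ we have $u^k\leq Cr\leq Ce^{-s_0}r^2$. Therefore
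$$u^k(\cdot,t_1)\leq[Z^i(0)]+\gamma_j\Big(\rho_j+\frac{r^2}{\rho_j}\Big)\quad\text{on }\R^2,\qquad\gamma_j=Ce^{\Lambda-j}.$$

Finally we apply Proposition \ref{prop-comp} with $\varrho=|x|$ and $g=[Z^i(t-t_1)]$. Its constant $K$ depends on $i$, but not on $j$ or $k$. Together with \eqref{eqn-i}, this gives
$$u^k\leq[Z(t)]+\big(\beta/2+5\gamma_je^{K\tau}\big)\rho_j\qquad\text{for }\rho_j/2\leq r\leq2\rho_j,\quad t_1\leq t\leq\tau .$$
Since $\gamma_j\to0$, the proof is complete.
\end{proof}

We can now bound the speed, and hence $1/H$, on compact sets.

\begin{thm}[Local bound on $1/H$]\label{thm-bound}
For every $R>0$, the speeds $\psi^k=-u^k_t$ are bounded on $B_R\times[0,\tau]$ uniformly in $k$.
\end{thm}

\begin{proof}
It is enough to consider large $k$. We treat small times first. Fix $l$ such that $u_0^l=u_0$ on $B_{R+2}$. The smooth solutions $u^l$ and $u^+$ have the same values and the same time derivatives on $B_{R+2}\times\{0\}$. So by \eqref{eqn-order}, for $k\geq l$,
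$$0\leq u^+-u^k\leq u^+-u^l\leq Ct^2\qquad\text{on }B_{R+1}\times[0,\tau].$$
We apply Lemma \ref{lem-pert} with $g=u^+$, at a point $(x,t)$ with $|x|\leq R$, and with $\rho=\sqrt t/2$. Its hypothesis holds once $Ct^2\leq\beta t/4$. Hence there is $t_0\in(0,\tau)$, independent of $k$, such that $\psi^k\leq-2u^+_t$ on $B_R\times[0,t_0]$.

For later times we apply Lemma \ref{lem-pert} with $g=[Z(t)]$, which is a smooth solution on $\{\frac12\leq r\leq2\}\times[t_0/4,\tau]$. By Proposition \ref{prop-collapse}, the rescaled solutions $\rho_j^{-1}u^k(T_{s_j}x,t)$ are as close to $g$ on this set as we wish, once $j$ and $k$ are large. So we can fix $j$ with $\rho_j\geq R$ such that, for all large $k$,
$$\psi^k\leq C\rho_j\qquad\text{on }\partial B_{\rho_j}\times[t_0/2,\tau].$$
By \eqref{eqn-C2} and Lemma \ref{lem-speed}, $\psi^k$ is bounded on $B_{\rho_j}\times[t_0,\tau]$ uniformly in $k$.
\end{proof}

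\section{Proofs of Theorems \ref{thm-main} and \ref{thm-two}}\label{sec-final}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $n=2$, and let $u_0$, $u^+$ and $u^k$ be as in Section \ref{sec-bound}. The function $u_0$ is regular and positive, and $u_0\geq\kappa|x|$. So it is comparable to $\jx$, and \eqref{eqn-DH} holds.

On any compact set, $u_0^k=u_0$ for large $k$. By \eqref{eqn-C2}, Theorem \ref{thm-bound} and Lemma \ref{lem-higher}, the increasing sequence $u^k$ converges in $C^\infty_{\rm loc}(\R^2\times[0,\tau])$. The limit $u^-$ has initial data $u_0$ and satisfies \eqref{eqn-Q}, so it is a smooth solution. The bounds \eqref{eqn-C2} hold for $u^-$, and they hold for $u^+$ by Corollary \ref{cor-comp}(iii).

Let $t\in(0,\tau]$. Proposition \ref{prop-collapse} and \eqref{eqn-kappa} give
$$\limsup_{j\to\infty}\ \max_{|x|=\rho_j}\frac{u^-(x,t)}{\rho_j}\leq\max Z<\tfrac12\max P .$$
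By \eqref{eqn-plus}, the corresponding lower limit for $u^+$ is at least $\frac12\max P$. Hence $u^-(\cdot,t)\not\equiv u^+(\cdot,t)$.

It remains to construct the normal parametrization of $u=u^\pm$. A point $(x,z)$ on the graph which moves with velocity $\nu/H$ satisfies
$$\dot x=\frac{\psi\,Du}{W^2},\qquad\dot z=-\frac\psi{W^2},\qquad\text{so that}\qquad|\dot x|\leq-\tfrac12\dot z .$$
We also have $0\leq z\leq u_0(x)\leq u_0(0)+\frac12|x|$. For $t'<t$ it follows that
$$|x(t)-x(t')|\leq\tfrac12z(t')\leq\tfrac12u_0(0)+\tfrac14|x(t')| .$$
Thus trajectories stay bounded both forwards and backwards in time. They define diffeomorphisms $F_t$ of $\R^2$ onto the graphs, which satisfy \eqref{eqn-imcf}.

For $n\geq3$ we regard $u_0$ and $u^\pm$ as functions on $\R^n$ which depend only on $(x_1,x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
For small $\vartheta>0$ and $y\in[\e/2,\e]$, the set $\{F_y\geq\vartheta\}$ is an interval. Its length is a smooth function of $(y,\vartheta)$, equal to $\ell(y)$ at $\vartheta=0$. By Lemma \ref{lem-minimal} we can fix $\vartheta$ so small that this length is strictly decreasing in $y$.

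Let $J=\{F_\e\geq\vartheta\}$. Let $V_y$ be the translate of $F_y$ for which $\{V_y\geq\vartheta\}$ has the same midpoint $\xi_0$ as $J$. The translations are $O(\e^2+\vartheta/\e)$. So, for small $\e$ and $\vartheta$,
\be\label{eqn-V}
V_\e=F_\e,\qquad V_y>\vartheta\ \text{ on }\partial J\ \text{ for }y<\e,\qquad V_{\e/2}(\xi_0)<F_\e(\xi_0).
\ee
Define $\tilde P=\mx_{\vartheta/2}(F_\e,\vartheta/2)$ on $I$, and extend it by $\vartheta/2$ to a periodic profile. Then $h(\tilde P)\geq0$ and $\tilde P\geq\vartheta/2$, and $\tilde P=F_\e$ on $J$.

\smallskip

(i) Apply Lemma \ref{lem-cap} to $\tilde P$, with a function $\mu(s)$ which decreases slowly to zero. The resulting $u_0$ is smooth, and it satisfies $H>0$, $|Du_0|\leq L$ and $u_0\geq\vartheta r/2$.

Suppose that $u$ is a solution with initial data $u_0$, and fix a small $t>0$. By Corollary \ref{cor-comp}(ii) there is $R(t)$ such that
$$u(\cdot,t)\leq r\big(\tilde P-c_1t/2\big)\qquad\text{for }r\geq R(t).$$
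By \eqref{eqn-V}, Lemma \ref{lem-sweep} applies to the path $V_y$, $\e/2\leq y\leq\e$, with the fixed interval $J$, with $\eta=c_1t/4$, and with arbitrarily large $s_0$. Hence
$$u(\cdot,t)-[V_{\e/2}]\to-\infty\qquad\text{as }r\to\infty\text{ in the sector }\{\xi\in J\}.$$

By \eqref{eqn-V} there is $R_0$, independent of $t$, such that $u\leq u_0\leq[V_{\e/2}]$ on the edges of this sector for $r\geq R_0$. Since $Q[u]>0=Q[[V_{\e/2}]]$, the maximum principle gives
$$u(\cdot,t)\leq[V_{\e/2}]+CR_0\qquad\text{for }\xi\in J,\quad r\geq R_0,$$
with $C$ independent of $t$. Letting $t\to0$ and then $r\to\infty$, we find $F_\e(\xi_0)\leq V_{\e/2}(\xi_0)$. This contradicts \eqref{eqn-V}.

\smallskip

(ii) For a small constant $\mu>0$, let $F$ be the solution of \eqref{eqn-F} with $F(0)=\tilde P+\mu$, on its maximal interval $[0,T)$. By Lemma \ref{lem-basic} there are $t_2,c_2>0$, independent of $\mu$, such that
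$$\vartheta/4\leq F(t)\leq\tilde P+\mu-c_2t\qquad\text{for }t\leq t_2,\ t<T .$$
Fix $\mu$ so small that $\mu<c_2t_2$ and $\vartheta+\mu<V_{\e/2}$ on $\partial J$. We claim that $T\leq t_2$.

Suppose otherwise. Then $F(t_2)<V_\e$ on $J$. A profile with $h>0$ cannot touch a minimal profile from below at an interior point of $J$. On $\partial J$ we have $F(t_2)<\vartheta\leq V_y$. Decreasing $y$ continuously, we obtain $F(t_2)<V_{\e/2}$ on $J$. On $\partial J$ we also have $F(t)<V_{\e/2}$ for all $t\in[0,t_2]$. Decreasing $t$ continuously, we obtain $F(0)<V_{\e/2}$ on $J$. This contradicts \eqref{eqn-V}, and the claim follows.

By Lemma \ref{lem-cap} there is a regular $u_0\geq[\tilde P+\mu]$, with $|Du_0|\leq L$, which equals $[\tilde P+\mu]$ outside a compact set. By Proposition \ref{prop-long}, its regular solution $u$ exists on $[0,T)$. Moreover $u\geq[F]\geq\vartheta r/4$, and $u-[F]$ is bounded.

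Suppose that $u$ were regular on $[0,T]$. For each $t<T$, the functions $e^{-\sigma}u(T_\sigma x,t)$ would converge to $[F(t)]$ in $C^2_{\rm loc}(\R^2\setminus\{0\})$ as $\sigma\to\infty$. So $h(F(t))$ would be bounded below by a positive constant independent of $t<T$. By Lemma \ref{lem-basic}, $F$ would then extend past $T$, which is impossible. Hence $T$ is the maximal time of the regular solution.
\end{proof}

\end{document}
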